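# How far the pre-log of a cognitive interference network can exceed zero-forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lapidoth, Shamai and Wigger related the pre-log $\eta$ of a $K$-user cognitive interference network to the number $p^*$ of users that zero-forcing can serve. We study the largest $\eta$ compatible with $p^*\le p$. We determine it exactly for $p\ge K-\sqrt K$, and for all $p$ we determine its distance from $K$ up to a subpolynomial factor. We also show that almost every fully connected network has pre-log $(1-o(1))K$ when each message is given to only $K^{o(1)}$ suitably chosen transmitters. Previous schemes give $(1/2+o(1))K$ in this regime. The main tool is an alignment scheme in which the receivers differentiate their signals with respect to the channel gains.

## 1. Setting and results

We use the model of [1]. The channel is $Y=HX+Z$, where $H$ is a fixed invertible real $K\times K$ matrix and $Z$ is standard Gaussian noise, independent over time. Each transmitter has power $P$. Message $j$ is intended for receiver $j$ and is known to a set $T_j\ni j$ of transmitters. Receivers do not cooperate. With $C_\Sigma$ the sum capacity, the pre-log is
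$$\eta=\limsup_{P\to\infty}\frac{C_\Sigma(P)}{\frac12\log P}.$$
The *cooperation order* is $M=\max_j|T_j|$.

A set $\mathcal R\subseteq[K]$ is *zero-forceable* if, for every $j\in\mathcal R$, some input vector supported on $T_j$ gives a nonzero signal at receiver $j$ and zero at the other receivers in $\mathcal R$. The largest size $p^*$ of such a set is the pre-log of the linear partial-cancellation scheme of [1], so $\eta\ge p^*$. By linear duality:

> **(Z)** $\mathcal R$ fails to be zero-forceable if and only if, for some $j\in\mathcal R$, row $j$ of $H$ agrees on the columns $T_j$ with a linear combination of the rows in $\mathcal R\setminus\{j\}$.

Call $H$ *generic* if its entries are algebraically independent over $\mathbb Q$. Almost every matrix is generic. A generic matrix has no vanishing minor, so $\mathcal R$ is then zero-forceable exactly when $|\mathcal R|\le|T_j|$ for all $j\in\mathcal R$. In particular $p^*\le M$.

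### Previous results

The main theorem of [1] states that $\eta=p^*$ if $p^*\in\{K-1,K\}$, and that $\eta<K-1$ if $p^*\le K-2$. The strongest related results that I know concern generic or randomly varying channels.

* Without cooperation, the pre-log is $K/2$. The converse is in [2]. Achievability is in [3] for varying channels and in [4, 5] for constant ones.
* Annapureddy, El Gamal and Veeravalli [6] give each message to $M$ consecutive transmitters of generic parallel channels. They prove the upper bound $\lceil (K+M-1)/2\rceil$. They achieve $(K+M-1)/2$ for $K<10$ and conjecture this for all $K$. For $M=K-2$ they obtain the exact value $K(K-2)/(K-1)$.
* In [7], the same authors show that $\eta\le K/2+o(K)$ if $M=2$, or if each $T_j$ lies within distance $o(K)$ of $j$. They ask whether other assignments of bounded order can exceed $1/2$ per user. To my knowledge, no such gain was known for any $M=o(K)$.
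* In a different model, the *cooperative X network*, every set of $\tau$ transmitters shares an independent message for each receiver. The pre-log is known for $\tau=1$ [8] and $\tau=K-1$ [9, 10, 11]. In between, Girgis, Ercetin, Nafie and ElBatt [11] achieve $K^2/(2K-\tau)$.

### New results

For $1\le p<K$, let $F(K,p)$ be the supremum of $\eta$ over all $K$-user networks with $p^*\le p$.

**Theorem 1.**

(a) Every network with $p^*<K$ satisfies
$$p^*\le\eta\le \frac{Kp^*}{p^*+1}.$$

(b) If $p\ge K-\sqrt K$, or $p=1$, then $F(K,p)=Kp/(p+1)$. Every generic $H$ attains this value with suitable sets $T_j$.

(c) There is an absolute constant $C$ such that, for all $1\le p<K$ and $\kappa=3+\min\{p,K/p\}$,
$$\frac K{p+1}\le K-F(K,p)\le \frac Kp\exp\!\big(C\sqrt{\log\kappa\,\log\log\kappa}\big).$$

Part (a) contains the nontrivial cases of the theorem of [1]. For $K\ge3$ it also shows that no network has its pre-log in the interval
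$$\Big(K-1-\frac1{K-1},\ K-1\Big).$$
By (b), both endpoints occur.

Part (a) is a short consequence of the genie argument of [1], and the values at $p=1$ and $p=K-2$ appear in the work cited above. The new content lies in the matching constructions for the remaining $p$. For example, when $K\ge s^2$, the best bound implied by $p^*\le K-s$ is exactly $K-1-\frac{s-1}{K-s+1}$. For each fixed $\delta>0$, even $p^*\le\delta K$ is compatible with $\eta\ge K-O_\delta(1)$.

The networks constructed for (c) are special. The next theorem applies to almost every channel.

**Theorem 2.** Let $K\ge2$, $d=\lceil\log_2K\rceil$, and let $r\ge1$ be an integer. There are explicit sets $T_j$, independent of $H$, such that for every generic $H$,
$$M\le\sum_{i=0}^{4r}\binom di,\qquad \eta\ge\frac{K}{1+8e^{-2r^2/d}}.$$
Consequently:

(i) Cooperation order $\exp((\log K)^{1/2+o(1)})$ suffices for $\eta=(1-o(1))K$.

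(ii) For every $\gamma>0$ there is $c>0$ such that, for large $K$, cooperation order $K^\gamma$ suffices for $\eta\ge K-K^{1-c}$.

**Theorem 3.** For generic $H$ and $1\le\tau\le K$, the cooperative X network has pre-log at least
$$\frac{K}{1+\frac{K-\tau}{\tau K}}\ >\ \frac{\tau}{\tau+1}K.$$

This divides the overhead $K/\eta-1$ of the scheme in [11] by $\tau$. Already $\tau=2$ gives more than $2/3$ per user for every $K$, whereas the earlier bound tends to $1/2$. Theorems 2 and 3 also hold for randomly varying channels (see the remark in Section 3).

## 2. Proof of Theorem 1(a)

We combine the genie argument of [1] with averaging, as in [2, 6].

Let $p=p^*$ and $|\mathcal R|=p+1$. Take $j$ as in (Z), with coefficients $\alpha_i$ for $i\in\mathcal R'=\mathcal R\setminus\{j\}$. Put $\tilde Z=Z_j-\sum_{i\in\mathcal R'}\alpha_iZ_i$. For any code of length $n$, the sequence
$$Y_j^n-\sum_{i\in\mathcal R'}\alpha_iY_i^n-\tilde Z^n$$
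involves only transmitters outside $T_j$. It is therefore a function of the messages $W_i$ with $i\ne j$.

An observer given $Y^n_{\mathcal R'}$, $\tilde Z^n$ and $W_{\mathcal R^c}$ can thus decode $W_{\mathcal R'}$, reconstruct $Y_j^n$, and decode $W_j$. By Fano's inequality,
$$n\sum_{i\in\mathcal R}R_i\le I(W_{\mathcal R};Y^n_{\mathcal R'}\mid\tilde Z^n,W_{\mathcal R^c})+o(n)\le h(Y^n_{\mathcal R'})-h(Z^n_{\mathcal R'}\mid\tilde Z^n)+o(n).$$
Each output has average power at most $1+c_0P$, where $c_0$ depends only on $H$. Also,
$$h(Z_{\mathcal R'}\mid\tilde Z)=h(Z_{\mathcal R})-h(\tilde Z)=\tfrac p2\log(2\pi e)-\tfrac12\log(1+\|\alpha\|^2).$$
Hence
$$\sum_{i\in\mathcal R}R_i\le\tfrac p2\log(1+c_0P)+\tfrac12\log(1+\|\alpha\|^2).$$
Averaging over all sets $\mathcal R$ of size $p+1$ gives $\frac{p+1}{K}\eta\le p$. ∎

## 3. Alignment by differentiation

All our constructions use one lemma. Informally, it says that the transmitters may assume that some locally computed linear checks on the data vanish. The cost is one channel use for one check at every transmitter.

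Fix a nonempty set $J\subseteq[K]$. Let $H(\theta)$ be a matrix whose entries in the columns $J$ are distinct indeterminates $\theta_{ik}$ and whose other entries are fixed integers. There are $\nu=K|J|$ indeterminates. Assume $\det H(\theta)\not\equiv0$. Except in Section 4.2, we take $J=[K]$.

Let $\mathcal A$ be a set of active users. Give each $j\in\mathcal A$ a data vector $m_j\in\mathbb Q^b$, and write $m=(m_j)_{j\in\mathcal A}$. A function of $m$ is *local at $k$* if it depends only on coordinates known to transmitter $k$. In the model of [1], all coordinates of $m_j$ are known to $T_j$. For Theorem 3, we allow different coordinates to be known to different sets.

**Definition.** An *$(a,b)$-scheme* for an invertible integer matrix $B$ consists of rational linear maps $c_k(m)\in\mathbb Q^a$ (checks) and $x_k(m)\in\mathbb Q^b$ (signals). Both are local at $k$, and $c_k=0$ for $k\notin J$. We require
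$$c_k(m)=0\ \text{ for all }k\quad\Longrightarrow\quad\sum_kB_{ik}x_k(m)=m_i\ \text{ for all }i\in\mathcal A.\tag{1}$$

**Lemma 4.** Suppose that every invertible $H(z)$ with $z\in\mathbb Z^\nu$ has an $(a,b)$-scheme. If $\theta^*\in\mathbb R^\nu$ has algebraically independent coordinates, then the channel $H(\theta^*)$ has
$$\eta\ge|\mathcal A|\,\frac b{a+b}.$$

The proof uses monomial signal spaces as in [3, 4] and layered inputs in the spirit of [5]. The new step is identity (3).

**Proof.** By (1), the linear map $m\mapsto m_i-\sum_kB_{ik}x_k(m)$ vanishes on the kernel of the checks, so it factors through them. Thus there are rational $b\times a$ matrices $\Delta_{ik}$ such that, for **all** $m$ and all $i\in\mathcal A$,
$$m_i=\sum_kB_{ik}x_k(m)+\sum_{k\in J}\Delta_{ik}c_k(m).\tag{2}$$
Set $\Delta_{ik}=0$ for $i\notin\mathcal A$.

*Step 1: a polynomial code.* Fix $D>K$. Let $\Pi_D$ be the space of rational polynomials in $\theta$ of degree less than $D$ in each variable. Evaluation on the grid $[D]^\nu$ is a bijection from $\Pi_D$ to $\mathbb Q^{[D]^\nu}$.

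Let $\mathcal G$ be the set of grid points at which $H(z)$ is invertible. The determinant has degree at most $K$, so the Schwartz–Zippel lemma gives $|\mathcal G|\ge D^\nu-KD^{\nu-1}$.

For each $z\in\mathcal G$, take separate data $m[z]$ and fix a scheme for $H(z)$. Write $c_k[z]$, $x_k[z]$ and $\Delta_{ik}[z]$ for the resulting quantities. At the other grid points set them to zero. For $f\in\mathbb Q[\theta]^a$ define
$$\mathcal D_zf=\sum_{i\in[K]}\sum_{k\in J}\Delta_{ik}[z]\,\frac{\partial f}{\partial\theta_{ik}}(z)\in\mathbb Q^b .$$
This operator does not depend on the data.

Transmitter $k$ interpolates first $f_k\in\Pi_D^a$ and then $g_k\in\Pi_D^b$ from
$$f_k(z)=c_k[z],\qquad g_k(z)=x_k[z]-\mathcal D_zf_k\qquad(z\in[D]^\nu).$$
Both depend only on data known to that transmitter. Put
$$u_i=\sum_kH_{ik}(\theta)f_k,\qquad v_i=\sum_kH_{ik}(\theta)g_k .$$
Their components lie in $\Pi_{D+1}$. By the product rule,
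$$\mathcal D_zu_i=\sum_kH_{ik}(z)\,\mathcal D_zf_k+\sum_{k\in J}\Delta_{ik}[z]f_k(z).$$
Adding $v_i(z)$ cancels the derivatives. By (2), for $z\in\mathcal G$ and $i\in\mathcal A$,
$$v_i(z)+\mathcal D_zu_i=\sum_kH_{ik}(z)x_k[z]+\sum_{k\in J}\Delta_{ik}[z]c_k[z]=m_i[z].\tag{3}$$
So the polynomials $u_i,v_i$ determine all of user $i$'s data.

*Step 2: sending the polynomials.* Restrict the data entries to $\{1,\dots,Q\}$, with $Q\ge2$. The coefficients of $u_i$ and $v_i$ are fixed rational linear forms in the data. Hence there are positive integers $\lambda,C_1$, independent of $Q$, such that they all lie in $\lambda^{-1}\{-C_1Q,\dots,C_1Q\}$.

Let $\mathcal Y$ be the set of values at $\theta^*$ of all polynomials in $\Pi_{D+1}$ with such coefficients. By algebraic independence, each value determines its polynomial. Moreover,
$$|\mathcal Y-\mathcal Y|\le E:=(4C_1Q+1)^{(D+1)^\nu}.$$
Let $\mu$ be the least positive element of $\mathcal Y-\mathcal Y$. For each $\ell\ge1$ there are $w_1,\dots,w_\ell\in[0,1]$ with
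$$\Big|\sum_{e=1}^\ell w_ey_e\Big|\ge\frac{\mu}{4E^\ell}\quad\text{for all nonzero }y\in(\mathcal Y-\mathcal Y)^\ell.\tag{4}$$
Indeed, for independent uniform weights, a given $y$ violates (4) with probability at most $1/(2E^\ell)$. A union bound gives the claim.

Take $\ell$ copies of Step 1 with separate data. In $a+b$ channel uses, transmitter $k$ sends the components of
$$\frac{\sqrt P}{\ell C_2}\sum_{e=1}^\ell w_e\big(f_k^{(e)}(\theta^*),\,g_k^{(e)}(\theta^*)\big).$$
Here $C_2>0$ bounds the absolute values of all possible components of $f_k(\theta^*)$ and $g_k(\theta^*)$, so the power constraint holds. In each use, a receiver's noiseless output is $\frac{\sqrt P}{\ell C_2}\sum_ew_ey_e$, where $y_e\in\mathcal Y$ is the corresponding component of its polynomials $(u_i^{(e)},v_i^{(e)})$ at $\theta^*$.

Fix $0<\epsilon<1$ and take $\ell=\lfloor(1-\epsilon)\log P/(2\log E)\rfloor$. By (4), distinct $y\in\mathcal Y^\ell$ give outputs at distance at least $\mu P^{\epsilon/2}/(4\ell C_2)$, which tends to infinity. With probability tending to one, each active receiver therefore recovers its polynomials, and hence its data by (3).

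*Step 3: rates.* Treat each of the $b|\mathcal A|$ coordinates of $m$ as a separate stream. Per block of $a+b$ uses, its input alphabet has size $Q^{\ell|\mathcal G|}$. When all inputs are independent and uniform, Fano's inequality shows that a stream's input and its estimate have mutual information $(1-o(1))\ell|\mathcal G|\log Q$.

Independent random outer codes, with the other streams treated as noise, achieve these rates simultaneously. Thus
$$\eta\ge(1-\epsilon)\,\frac{b|\mathcal A|}{a+b}\cdot\frac{|\mathcal G|\log Q}{(D+1)^\nu\log(4C_1Q+1)} .$$
Let $\epsilon\to0$, then $Q\to\infty$, then $D\to\infty$. ∎

**Remark (varying channels).** For $J=[K]$, the lemma also holds when all gains are i.i.d. over links and time, have a continuous distribution, and are known at all terminals. Only Step 2 changes.

Send each component of $f_k,g_k$ in $(D+1)^\nu$ slots, evaluated at the current gains and scaled by $P^{\epsilon/2}$. Evaluation of $\Pi_{D+1}$ at these points is almost surely invertible. Outside an event of probability $\epsilon$, the gains and the inverse evaluation matrices are bounded by a constant. Transmitters stay silent whenever a gain exceeds it. The power constraint then permits $Q$ of order $P^{(1-\epsilon)/2}$. Inverting and rounding recovers all coefficients with probability at least $1-\epsilon-o(1)$, and Step 3 applies as before. For complex gains, use Gaussian-integer data.

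## 4. Extremal networks

### 4.1 Proof of Theorem 1(b)

For $p=1$, take $T_j=\{j\}$. Then $p^*=1$, and $c_k=m_k$, $x_k=0$ is a $(1,1)$-scheme. Lemma 4 gives $K/2$.

Now let $s=K-p$ with $s^2\le K$. Choose disjoint $s$-element sets $N_1,\dots,N_s\subseteq[K]$ with $j\notin N_j$. For $s=1$ take $N_1=\{2\}$. For $s\ge2$, put the cyclic successor of $j$ in $[s]$ into $N_j$, and fill the sets from $\{s+1,\dots,K\}$.

Let $T_j=[K]\setminus N_j$ for $j\le s$, and $T_j=[K]$ otherwise. Every set of more than $p$ users contains some $j\le s$, and this user has $|T_j|=p$. Hence $p^*\le p$ for generic $H$.

Make all users active and take $b=p$. For $j\le s$, index the coordinates of $m_j$ by $T_j$. Transmitter $k$ has the single check
$$c_k=\sum_{j\le s:\ k\in T_j}m_{j,k}.$$
Each transmitter lacks at most one vector $m_j$. If all checks vanish, the equation $c_k=0$ expresses $m_{j,k}$ in terms of the other vectors, for every $k\in T_j$. So every transmitter has a local linear formula that equals the whole of $m$ on the kernel of the checks.

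Transmitter $k$ substitutes its formula into $\sum_j(B^{-1})_{kj}m_j$ to obtain $x_k$. This is a $(1,p)$-scheme, so $\eta\ge Kp/(p+1)$. Part (a) gives equality. ∎

### 4.2 Proof of Theorem 1(c)

The left inequality follows from (a). For the right one we use the Frankl–Wilson set system [12]. Comparing its ranks over two fields is an idea used in index coding in [13].

**Lemma 5.** Let $q$ be prime and $t=q^{3q}$. There is a symmetric rational $N\times N$ matrix $A$ with $N\ge q^{q^2-1}$, unit diagonal and rank at most $t$, such that every principal submatrix without zero entries has order at most $t$.

**Proof.** Index the rows and columns by the $(q^2-1)$-element subsets of $[q^3]$. There are at least $q^{q^2-1}$ of these. Set
$$A_{XY}=\prod_{l=1}^{q-1}\frac{|X\cap Y|+1-lq}{q^2-lq}.$$
The diagonal entries equal $1$. For $X\ne Y$, the entry vanishes exactly when $q$ divides $|X\cap Y|+1$.

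Over any field, the matrix with entries $|X\cap Y|^e$ has rank at most $q^{3e}$. So a matrix whose entries are a polynomial of degree less than $q$ in $|X\cap Y|$ has rank at most $\sum_{e<q}q^{3e}\le t$.

This applies to $A$ over $\mathbb Q$. It also applies to $1-(|X\cap Y|+1)^{q-1}$ over $\mathbb F_q$. The latter matrix restricts to the identity on any index set on which $A$ has no zero entry. ∎

**Parameters.** Let $q$ be the least prime with $q^{q^2-3q-1}\ge8\kappa$. By Bertrand's postulate, $q=O(\sqrt{\log\kappa/\log\log\kappa})$. Therefore
$$N\ge8t\kappa,\qquad\log t=O\big(\sqrt{\log\kappa\,\log\log\kappa}\big).$$
It suffices to prove $K-F(K,p)\le5t^2K/p$. This is trivial if $p<4t^2$. Otherwise put
$$r=\lfloor p/(4t^2)\rfloor,\qquad h=rt,\qquad L=\lceil K/(Nh)\rceil,\qquad n=K-Lh.$$
Then $p/(8t)\le h\le K/4$. If $K/p\le p$, we have $Nh\ge\kappa p\ge K$, so $L=1$. If $K/p>p$, we have $N\ge8p$. In both cases
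$$(L-1)h\le K/(8p).\tag{5}$$
In particular $n\ge K/2\ge2$.

**The network.** Call users $1,\dots,n$ *ordinary* and the others *hubs*. Divide the hubs into $L$ groups of size $h$.

Give each ordinary user a *block* in $[L]$ and a *type* in $[N]$, with at most $h$ users for each pair. This is possible because $n\le LNh$. For ordinary users $i,j$, write $A_{ij}$ for the entry of $A$ at their types.

Ordinary transmitter $k$ reaches only the ordinary receiver $k+1$ (cyclically in $[n]$), with gain $1$. Call it the *helper* of that receiver. The hub columns form the set $J$, and their entries are algebraically independent. The matrix is block triangular. Its diagonal blocks are a permutation matrix and a generic matrix, so it is invertible.

Assign the messages as follows.

* An ordinary message $j$ in block $\beta$ is known to hub group $\beta$, to transmitter $j$, and to the helper of every $i\ne j$ in block $\beta$ with $A_{ij}\ne0$.
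* The messages of hub group $1$ are known to all transmitters.
* Every other hub message is known only to its own transmitter.

Note that the helper of $j$ does not know message $j$.

**The bound $p^*\le p$.** Let $\mathcal R$ be zero-forceable. If it contains a hub outside group $1$, then $|\mathcal R|=1$, because that user's only transmitter reaches every receiver. So assume that all hubs in $\mathcal R$ belong to group $1$. There are then at most $h$ of them.

Fix an ordinary $j\in\mathcal R$. Suppose that $h$ other ordinary users in $\mathcal R$ have helpers that do not know message $j$. Restricted to $T_j$, their rows and row $j$ are supported on one hub group. Their $h$ rows form an invertible matrix on those $h$ columns. They therefore span row $j$, contradicting (Z).

Call an ordinary user $i$ *far from $j$* if it lies in another block or if $A_{ij}=0$. Apart from $i=j+1$, the helper of a far user does not know message $j$. Thus at most $h$ members of $\mathcal R$ are far from $j$.

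Now repeatedly select a remaining ordinary $j\in\mathcal R$. Delete the users far from it and the users with its block and type, including $j$. Each round deletes at most $2h$ users. The selected users have distinct types, and $A$ has no zero entry among them. By Lemma 5 there are at most $t$ rounds. Hence
$$|\mathcal R|\le2ht+h\le4rt^2\le p.$$

**The scheme.** Activate the ordinary users and hub group $1$, and take $b=r$. Factor $A=UV$ over $\mathbb Q$, where $V$ has $t$ rows. For each block $\beta$, the $t$ vectors
$$\sum_{j\text{ in block }\beta}V_{l,\mathrm{type}(j)}\,m_j\qquad(l\in[t])$$
have $tr=h$ coordinates in total. Assign one coordinate, as a check, to each hub of group $\beta$.

If all checks vanish, then every ordinary user $i$ in block $\beta$ satisfies
$$m_i=-\sum_{j\ne i\text{ in block }\beta}A_{ij}m_j .$$
The right side is local at the helper of $i$, which sends it. This signal reaches no other receiver. In addition, every transmitter $k$ adds $\sum_e(B^{-1})_{ke}m_e$ to its signal, where $e$ runs over hub group $1$. This delivers $m_e$ to receiver $e$ and nothing to any other receiver.

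We have a $(1,r)$-scheme. Lemma 4 and (5) give
$$\eta\ge\big(K-(L-1)h\big)\frac r{r+1}\ge K-\frac K{8p}-\frac{4t^2K}p\ge K-\frac{5t^2K}p.\qquad∎$$

## 5. Proof of Theorem 2

The transmitters must apply an arbitrary matrix $B^{-1}$ to their data using few local checks. We transpose the data so that each node holds one symbol of every user, apply $B^{-1}$ within each node, and transpose back.

The checks play the role of Valiant's common bits [14]. The key device is to interpolate parity on the likely values of a binomial variable. It comes from the work of Alman and Williams on matrix rigidity [15]; see also [16].

Let $\Gamma=\mathbb F_2^d$, $N=2^d$ and $\varepsilon=2e^{-2r^2/d}$. Consider data stored at the nodes of $\Gamma$. A linear map has *radius $\rho$* if its output at each node depends only on inputs within Hamming distance $\rho$ of that node. Radii add under composition. For $\phi\in\mathbb Q^\Gamma$, write $(\sigma_v\phi)(y)=\phi(y+v)$.

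**Lemma 6.** For each $v\in\Gamma$ there are translation-invariant operators $P_v,C_v$ on $\mathbb Q^\Gamma$, of radius $2r$, such that
$$\operatorname{rank}C_v\le\varepsilon N,\qquad C_v\phi=0\ \Longrightarrow\ P_v\phi=\sigma_v\phi.$$

**Proof.** For $v=0$ take $P_v=I$ and $C_v=0$. Otherwise let
$$L_v=\tfrac12\sum_{i:\,v_i=1}(I-\sigma_{e_i}),$$
which has radius $1$. The characters $\chi_\xi(y)=(-1)^{\xi\cdot y}$ form a basis of $\mathbb Q^\Gamma$. With $\lambda(\xi)=|\{i:\xi_i=v_i=1\}|$, they satisfy
$$L_v\chi_\xi=\lambda(\xi)\chi_\xi,\qquad\sigma_v\chi_\xi=(-1)^{\lambda(\xi)}\chi_\xi.$$

Let $\Lambda$ be the set of integers at distance less than $r$ from $|v|/2$, where $|v|$ is the Hamming weight. Then $|\Lambda|\le2r$. Choose a rational polynomial $\pi$ of degree less than $2r$ with $\pi(\lambda)=(-1)^\lambda$ on $\Lambda$. Set
$$P_v=\pi(L_v),\qquad C_v=\prod_{\lambda\in\Lambda}(L_v-\lambda I).$$
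The kernel of $C_v$ is spanned by the characters with $\lambda(\xi)\in\Lambda$, and $P_v=\sigma_v$ on these.

For uniform $\xi$, the variable $\lambda(\xi)$ is binomial with parameters $|v|$ and $1/2$. By Hoeffding's inequality, it lies outside $\Lambda$ with probability at most $2e^{-2r^2/|v|}\le\varepsilon$. This bounds the rank. ∎

Next consider arrays $f(y,s,u)$ indexed by $\Gamma^3$, where node $y$ stores the $N^2$ entries $f(y,\cdot,\cdot)$. Define the transposition
$$(\mathsf Tf)(y,s,u)=f(s,y,u).$$
The index $u$ serves only to spread the checks evenly over the nodes.

**Lemma 7.** There are rational linear maps $\widetilde{\mathsf T}$ and $\mathsf C$ of radius $2r$ such that $\mathsf C$ has at most $\varepsilon N^2$ outputs at each node and
$$\mathsf Cf=0\ \Longrightarrow\ \widetilde{\mathsf T}f=\mathsf Tf.$$

**Proof.** Let $I_v\subseteq\Gamma$ index a basis among the rows of $C_v$, so that $|I_v|\le\varepsilon N$. If $C_v\phi$ vanishes on $I_v$, it vanishes everywhere. By translation invariance, the same is true of every translate $I_v+u$.

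Put $f_{v,u}(y)=f(y,y+v,u)$. At node $y$, let $\mathsf Cf$ list the values $(C_vf_{v,u})(y)$ for all pairs $(v,u)$ with $y\in I_v+u$. There are exactly $\sum_v|I_v|\le\varepsilon N^2$ such pairs. Define
$$(\widetilde{\mathsf T}f)(y,y+v,u)=(P_vf_{v,u})(y).$$
If $\mathsf Cf=0$, then $C_vf_{v,u}=0$ for all $v,u$. By Lemma 6 the right side is then
$$f_{v,u}(y+v)=f(y+v,y,u)=(\mathsf Tf)(y,y+v,u).\qquad∎$$

**The message assignment.** Since $N/2<K\le N$, we can identify the users with a subset of $\Gamma$ containing the half-cube $\{y_d=0\}$. Transmitter $k$ *hosts* node $k$, and also node $k+e_d$ if the latter is not a user. Every node has one host, and every transmitter hosts at most two nodes.

Let $T_j$ consist of the hosts of the nodes within distance $4r$ of $j$. Then $j\in T_j$ and $|T_j|\le\sum_{i\le4r}\binom di$. For any map of radius $4r$ applied to the users' data, the output at a node is local at that node's host.

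**The scheme.** Make all users active and take $b=N^2$. Write the data as an array $m(y,s,u)$ that is zero when $y$ is not a user. Extend $G=B^{-1}$ by zeros to a $\Gamma\times\Gamma$ matrix. Define the radius-zero map
$$(\mathsf Gf)(s,y,u)=\sum_{y'}G_{yy'}f(s,y',u).$$
Then
$$(\mathsf{TGT}m)(y,s,u)=\sum_{y'}G_{yy'}m(y',s,u).\tag{6}$$

Use the checks $\mathsf Cm$ and $\mathsf{CG}\widetilde{\mathsf T}m$, assigning each node's checks to its host. Let $x_k$ be the part of $\widetilde{\mathsf T}\mathsf G\widetilde{\mathsf T}m$ stored at node $k$. All these maps have radius $4r$.

If the checks vanish, two applications of Lemma 7 give
$$\widetilde{\mathsf T}\mathsf G\widetilde{\mathsf T}m=\mathsf{TG}\widetilde{\mathsf T}m=\mathsf{TGT}m.$$
By (6), $x_k=\sum_j(B^{-1})_{kj}m_j$, so (1) holds. Each transmitter has at most $4\varepsilon N^2$ checks. Padding with zero checks gives an $(a,b)$-scheme with $a/b\le4\varepsilon$. Lemma 4 now yields $\eta\ge K/(1+8e^{-2r^2/d})$.

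For (i), take $r=\lceil\sqrt{d\ln d}\,\rceil$. Then $\eta\ge K/(1+8d^{-2})$ and $M\le(d+1)^{4r}=\exp((\log K)^{1/2+o(1)})$.

For (ii), take $r=\lfloor\delta d\rfloor$, where $0<\delta<1/8$ is so small that the binary entropy $h_2(4\delta)$ is less than $\gamma$. Then $M\le2^{h_2(4\delta)d}\le K^\gamma$ for large $K$, and $K-\eta=O(Ke^{-2\delta^2d})$. ∎

## 6. Proof of Theorem 3

We apply Lemma 4 to the coded exchange used in device-to-device caching and coded distributed computing [17, 18]. As in [19], the items exchanged are linear combinations of the data.

Index the coordinates of each $m_j$ by the pairs $(S,l)$ with $|S|=\tau$ and $l\in S$. Thus $b=\tau\binom K\tau$. Coordinate $(S,l)$ carries part of the message from $S$ to receiver $j$, and it is known to the transmitters in $S$. To satisfy (1), it suffices that on the kernel of the checks each transmitter $k$ sends
$$y_k^{S,l}=\sum_j(B^{-1})_{kj}\,m_j^{S,l}$$
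in coordinate $(S,l)$. This quantity is local at every member of $S$. So only the case $k\notin S$ needs attention.

For every set $T\ni l$ of size $\tau+1$, give transmitter $l$ the check
$$\sum_{k'\in T\setminus\{l\}}y_{k'}^{T\setminus\{k'\},\,l}.$$
It is local at $l$, and each transmitter has $a=\binom{K-1}\tau$ checks.

If $k\notin S$, take $T=S\cup\{k\}$. The term with $k'=k$ is $y_k^{S,l}$. Every other term is local at $k$, because $k\in T\setminus\{k'\}$. Transmitter $k$ sends minus the sum of those other terms, which equals $y_k^{S,l}$ when the check vanishes.

This is an $(a,b)$-scheme with $a/b=(K-\tau)/(\tau K)$, and Lemma 4 completes the proof. ∎

For varying channels, [11, Theorem 2] gives the converse
$$\frac K\eta-1\ge\frac{(K-\sigma)\binom{\sigma-1}{\tau-1}}{\tau\binom K\tau}\qquad(\tau\le\sigma\le K).$$
Fix $\tau\ge2$, take $\sigma=\lfloor K(1-1/\tau)\rfloor$, and let $K\to\infty$. The right side tends to $\tau^{-1}(1-1/\tau)^{\tau-1}\ge1/(e\tau)$. So in this limit the overhead in Theorem 3 is optimal within a factor $e$.

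## 7. What remains open

The bounds in Theorem 1(c) differ by a factor $\kappa^{o(1)}$, and I do not determine $F(K,p)$ exactly for $1<p<K-\sqrt K$. Theorem 2 uses a slowly growing cooperation order, and Theorem 3 splits messages. Neither decides the question of [7] for whole messages and constant $M$.
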